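\documentclass[11pt,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\mm}{\mathbf{m}}
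\newcommand{\rr}{\mathbf{r}}
\newcommand{\X}{\mathbf{x}}
\newcommand{\Y}{\mathbf{y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ds}{/\!\!/}

\title[E-polynomials via bilinear forms]{E-Polynomials of Branched
$\GL_n\rtimes\langle\sigma\rangle$-Character Varieties via Bilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shu has expressed the E-polynomial of a generic $\GL_n\rtimes\langle\sigma\rangle$-character variety of a branched double covering in terms of wreath Macdonald polynomials. We give a short proof of his formula which does not use the character table of $\GL_n(q)\rtimes\langle\sigma\rangle$, Deligne--Lusztig induction, character sheaves or Green functions. The necessary character values are computed by deforming a Hecke algebra and by counting symmetric and alternating matrices. The proof applies to generic conjugacy classes, and not only to strongly generic ones.
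\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{E-polynomials}\label{ss-Katz}\hfill

The E-polynomial of a complex variety $X$ is $E(X)=\sum(-1)^jh_c^{a,b,j}x^ay^b$, where the $h_c^{a,b,j}$ are the mixed Hodge numbers of $H^j_c(X)$. A theorem of Katz \cite[Appendix]{HRV} makes it accessible to arithmetic. Assume that $X$ has a model over a finitely generated ring $R\subset\CC$, and that there is a polynomial $P$ such that every base change along a homomorphism $R\to\Fq$ has $P(q)$ rational points. Then $E(X)=P(q)$ with $q=xy$.

Hausel, Letellier and Rodriguez-Villegas \cite{HRV,HLR} computed in this way the E-polynomials of generic $\GL_n$-character varieties. Shu did the same for the twisted character varieties attached to a double covering of Riemann surfaces, in \cite{Shu} when the covering is branched and in \cite{ShuU} when it is not. The purpose of this article is to give a simpler proof of the main theorem of \cite{Shu}.

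\subsection{$\GL_n\langle\sigma\rangle$-character varieties}\label{ss-var}\hfill

Write $n=2N+e$ with $e\in\{0,1\}$, and put $\varepsilon=(-1)^{e+1}$. Let $\mathscr J$ be the antidiagonal matrix whose non-zero entries are $1$, except in the last $N$ rows where they are $\varepsilon$. Thus $\mathscr J^\top=\varepsilon\mathscr J$. Define an involution of $\GL_n$ by $\sigma(u)=\mathscr Ju^{-\top}\mathscr J^{-1}$. Given $g\ge0$, $k\ge1$ and a tuple $\mathcal C=(C_j)_{1\le j\le2k}$ of semi-simple conjugacy classes in $\GL_n(\CC)\sigma$, put
$$
\Rep_{\mathcal C}=\Big\{(A_i,B_i)_i(X_j)_j\in\GL_n^{2g}\times\prod_jC_j\ \Big|\ \prod_{i=1}^g[A_i,B_i]\prod_{j=1}^{2k}X_j=1\Big\},\qquad \Ch_{\mathcal C}=\Rep_{\mathcal C}\ds\GL_n.
$$

A semi-simple class $C$ contains an element $\diag(a_1,\dots,a_N,(1),a_N^{-1},\dots,a_1^{-1})\sigma$, the middle entry being present if $n$ is odd. The $a_i$ may be permuted and inverted at will. We always assume condition (CCL) of \cite{Shu}, which says that no $a_i^2$ equals $-1$. We can then arrange that the list $a_1^2,\dots,a_N^2$ consists of $m_0\ge0$ copies of $1$ and of $m_i$ copies of $b_i$ for $1\le i\le l$, where
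\begin{equation}\label{eq-distinct}
1,\ b_1,\ b_1^{-1},\ \dots,\ b_l,\ b_l^{-1}\quad\text{are pairwise distinct}.
\end{equation}
We call $\mm=(m_0,\dots,m_l)$ the \emph{type} of $C$. The data attached to $C_j$ are written $\mm_j$, $m_{j,i}$, $b_{j,i}$.

A \emph{selection} from $C$ is a tuple $\rr=(r_0,r_1^+,r_1^-,\dots,r_l^+,r_l^-)$ of non-negative integers with $r_0\le m_0$ and $r_i^++r_i^-\le m_i$. Its \emph{size} $|\rr|$ is the sum of its entries, and its \emph{weight} is $b^{\rr}=\prod_ib_i^{r_i^+-r_i^-}$. The tuple $\mathcal C$ is \emph{generic} if, for any selections from $C_1,\dots,C_{2k}$ of the same positive size, the product of the weights differs from $1$. It is \emph{strongly generic} if this product also differs from $-1$. These are the definitions of \cite[\S4.2]{Shu}, written in terms of multiplicities.

\subsection{The generating series}\label{ss-series}\hfill

For $c\in\{0,1\}$ and a pair of partitions $\ba$, let $\{\ba\}_c$ be the partition with 2-core $(c)$ and 2-quotient $\ba$. Let $H_\nu$ be the modified Macdonald polynomials, let $\tilde H_\ba$ be the wreath Macdonald polynomials for the 2-core $(c)$, and let $N_\nu$ and $\tilde N_\ba$ be their self-pairings, possibly deformed by a third argument. (See \S\ref{ss-Mac}.) Take $2k$ pairs of alphabets $\X_j=(\X_j^{(0)},\X_j^{(1)})$. The series introduced in \cite{Shu} are
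\begin{align*}
\Omega_c(z,w)&=\sum_{\ba}\frac{N_{\{\ba\}_c}(zw,z^2,w^2)^{g+k-1}}{\tilde N_\ba(z^2,w^2)\tilde N_\ba(zw,z^2,w^2)^{k-1}}\prod_{j=1}^{2k}\tilde H_\ba(\X_j;z^2,w^2),\\
\Omega_\ast(z,w)&=\sum_{\nu}\frac{N_\nu(zw,z^2,w^2)^{2g+k-1}}{N_\nu(z^2,w^2)}\prod_{j=1}^{2k}H_\nu(\X^{(0)}_j+\X^{(1)}_j;z^2,w^2).
\end{align*}
Put $h_\mm(\X)=h_{m_0}[\X^{(0)}]\prod_{i\ge1}h_{m_i}[\X^{(0)}+\X^{(1)}]$ and $\mathbf B=(\mm_j)_j$, and define
$$
\mathbb H_{\mathbf B}(z,w)=\Big\langle\frac{\Omega_e(z,w)\,\Omega_0(z,w)}{\Omega_\ast(z,w)},\ \prod_{j=1}^{2k}h_{\mm_j}(\X_j)\Big\rangle,\qquad d=(2g-2)n^2+\sum_{j=1}^{2k}\dim C_j.
$$
For generic $\mathcal C$, the number $d$ is the dimension of $\Ch_{\mathcal C}$ \cite[Theorem 4.6]{ShuV}.

\subsection{Main theorem}

\begin{Thm}\label{Main}
Let $\mathcal C$ be a generic tuple of semi-simple conjugacy classes in $\GL_n\sigma$ satisfying \textup{(CCL)}. Then $E(\Ch_{\mathcal C})$ is a polynomial in $q=xy$, and
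$$
E(\Ch_{\mathcal C})=q^{d/2}\,\mathbb H_{\mathbf B}\Big(\sqrt q,\frac1{\sqrt q}\Big).
$$
\end{Thm}

For strongly generic $\mathcal C$ this is \cite[Theorem 1.11]{Shu}.

\subsection{From bilinear forms to character values}\hfill

The Frobenius formula reduces the count of points to the evaluation of the irreducible characters of $\GL_n(q)\langle\sigma\rangle$ on the classes $C_j$. In \cite{Shu} these values are extracted from the character table \cite{ShuT}, which rests on work of Digne--Michel \cite{DM} and Waldspurger \cite{W} and on character sheaves for non-connected groups. They are then turned into symmetric functions by means of Shoji's description \cite{Sho} of the Green functions of classical groups. We know of no other earlier proof.

We keep the Frobenius formula and compute the values directly. The elements of the outer coset are bilinear forms, and class functions on them can be induced by summing over isotropic subspaces. The characteristic function of $C_j$ is induced from that of the set of symmetric or alternating forms. So there are two things to understand.
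\begin{enumerate}
\item \emph{The decomposition of an induced function} (Proposition \ref{Prop-branch}). Each coefficient is the trace of an involution on a space of homomorphisms of modules over a Hecke algebra. It does not change when the parameter is moved to $1$, and there it can be read off from cycle types.
\item \emph{The decomposition of the characteristic function of the symmetric or alternating forms} (Lemma \ref{Lem-base}). We average this function over parabolic subgroups. A symmetric or alternating matrix that is block triangular is block diagonal, so the averages factorise, and only the orders of the finite classical groups are needed.
\end{enumerate}
The resulting Theorem \ref{Thm-char} could also be deduced from \cite{ShuT,Shu}. Our contribution is its proof.

Several ideas are borrowed. The description of the outer coset by bilinear forms is classical; see \cite{FG,GV}. Our induction is an instance of the Hall modules of Young \cite{Y1}, and the map $\int$ of \S\ref{S-values} is modelled on his integration map \cite{Y2}. The deformation argument goes back to Tits, and the scalar action of the full twist to Springer; see \cite{GP}. The realisation of the diagram automorphism by the half twist is also well known; see \cite{GKP}. Step (1) follows the way in which Rosso and Jones \cite{RJ} obtain Adams operations from traces of braids. Finally, the principle that summing over linear characters at generic classes leads to a logarithm comes from \cite{HRV,HLR}. Here it replaces the M\"obius inversion of \cite{Shu}.

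\subsection*{Organisation of the article}
Section \ref{S-pre} states the standard results that we use. Section \ref{S-group} carries out step (1). Section \ref{S-var} reduces the theorem to a count over finite fields. Section \ref{S-values} carries out step (2) and gives the character formula. The points are counted in Section \ref{S-count}, and the answer is identified with $\mathbb H_{\mathbf B}$ in Section \ref{S-proof}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S-pre}

\subsection{Symmetric functions}\hfill

Our reference is \cite[Chapter I]{Mac}. Let $\Sym$ be the ring of symmetric functions in an alphabet $X$. It carries the Hall inner product, and so do its tensor powers. Square brackets denote plethystic substitution. Parameters inside them, such as $q$, $\sqrt q$ or the value of a character, are treated as variables and evaluated afterwards. We have $\Exp[UX]:=\sum_rh_r[UX]=\sum_\lambda s_\lambda[U]s_\lambda[X]$. We denote by $\sD$ the algebra endomorphism $p_r\mapsto p_{2r}$ of $\Sym$, which squares the variables $X_i$ and leaves the coefficients alone. It acts on both factors of $\Sym\otimes\Sym$.

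The transpose of a partition $\lambda$ is $\lambda^\ast$, and $\kappa(\lambda)=n(\lambda^\ast)-n(\lambda)$ is the sum of the contents of its boxes. We have $s_\lambda[-X]=(-1)^{|\lambda|}s_{\lambda^\ast}[X]$ and
\begin{equation}\label{eq-hook}
s_\lambda\Big[\frac1{1-q}\Big]=\frac{q^{n(\lambda)}}{\prod_{x\in\lambda}(1-q^{h(x)})},\qquad\text{hence}\qquad s_\lambda\Big[\frac1{q-1}\Big]=(-1)^{|\lambda|}q^{\kappa(\lambda)}s_\lambda\Big[\frac1{1-q}\Big].
\end{equation}
For $\ba=(\alpha^{(0)},\alpha^{(1)})$, put $|\ba|=|\alpha^{(0)}|+|\alpha^{(1)}|$, $\ba^\ast=(\alpha^{(1)\ast},\alpha^{(0)\ast})$ and $s_\ba[U_0,U_1]=s_{\alpha^{(0)}}[U_0]s_{\alpha^{(1)}}[U_1]$.

\subsection{2-quotients}\hfill

Let $c\in\{0,1\}$. Take large integers $\ell_0$, $\ell_1$ with $\ell_0-\ell_1=c+1$, and put $\ell=\ell_0+\ell_1$. The partition $\lambda=\{\ba\}_c$ is defined by requiring that the numbers $\lambda_i+\ell-i$, $1\le i\le\ell$, be
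$$
2(\alpha^{(0)}_i+\ell_0-i)\quad(1\le i\le\ell_0)\qquad\text{and}\qquad 2(\alpha^{(1)}_i+\ell_1-i)+1\quad(1\le i\le\ell_1).
$$
This is the convention of \cite{Shu}. We have $|\{\ba\}_c|=2|\ba|+c$ and $\{\ba^\ast\}_c=\{\ba\}_c^\ast$. Part (ii) below is a form of a theorem of Littlewood \cite{Lit}.

\begin{Lem}\label{Lem-quot}
There are signs $\sgn_c(\ba)$ such that the series $K_c(U_0,U_1):=\sum_\ba\sgn_c(\ba)\,s_\ba[U_0,U_1]\,s_{\{\ba\}_c}[X]$ satisfy
\begin{itemize}
\item[(i)] $K_0(0,0)=1$ and $K_1(1,0)=\sum_{m\ge0}h_{2m+1}$;
\item[(ii)] $\sD(\Exp[UX])\,K_c(U_0,U_1)=K_c(U_0+U,U_1+U)$.
\end{itemize}
Moreover,
\begin{itemize}
\item[(iii)] $\kappa(\{\ba\}_c)=4\kappa(\alpha^{(0)})+4\kappa(\alpha^{(1)})+(2c+1)(|\alpha^{(0)}|-|\alpha^{(1)}|)$.
\end{itemize}
\end{Lem}

\begin{proof}
Encode $s_\lambda$ by its alternant $\bigwedge_i\zeta^{\lambda_i+\ell-i}\in\bigwedge^\ell\CC[\zeta]$. Multiplication by $p_r$ becomes the derivation that extends multiplication by $\zeta^r$. Moving the even exponents to the front splits the alternant of $\{\ba\}_c$ into those of $\alpha^{(0)}$ and $\alpha^{(1)}$, in the variable $\zeta^2$. Let $\sgn_c(\ba)$ be the sign of this reordering, divided by the sign obtained for the empty $\ba$. It does not depend on $\ell$. For $\ba=((m),\varnothing)$, only the largest exponent, which is even, depends on $m$. This gives (i). Since $\zeta^{2r}$ preserves the parity of exponents, the linear map $s_\ba(\X)\mapsto\sgn_c(\ba)s_{\{\ba\}_c}$ turns multiplication by $p_r[\X^{(0)}+\X^{(1)}]$ into multiplication by $p_{2r}$. It sends $\Exp[U_0\X^{(0)}+U_1\X^{(1)}]$ to $K_c(U_0,U_1)$, and (ii) follows.

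Adding a box of content $a$ to $\alpha^{(i)}$ raises one exponent by $2$, to the value $2(a+\ell_i)+i$. It therefore adds to $\{\ba\}_c$ two boxes of contents $a'$ and $a'-1$, where $a'=2(a+\ell_i)+i-\ell$. As $2a'-1=4a+(-1)^i(2c+1)$, part (iii) follows by induction.
\end{proof}

\subsection{Characters of $\GL_n(q)$}\label{ss-Green}\hfill

Let $q$ be a power of a prime $p$, put $G_n=\GL_n(\Fq)$, and write $|G|_{p'}$ for the prime-to-$p$ part of the order of a group $G$. We use the following classical facts (\cite{Gr}, \cite[Chapter IV]{Mac}, \cite{Z}).

The class functions on all the $G_n$ form a commutative ring under parabolic induction, which we write as juxtaposition. Every irreducible character is a constituent of a product of cuspidal characters, and the factors are unique up to order. The character lies in the \emph{principal series} if all the factors are characters of $G_1$. For a character $\theta$ of $\Fq^\ast$, let $\chi_\lambda^\theta$ be the image of $s_\lambda$ under the ring homomorphism that sends $h_r$ to the character $\theta\circ\det$ of $G_r$. The principal series characters of $G_n$ are, without repetition, the products $\chi=\prod_\theta\chi^\theta_{\lambda_\theta}$ with $\sum_\theta|\lambda_\theta|=n$, and
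\begin{equation}\label{eq-degree}
\frac{\chi(1)}{|G_n|_{p'}}=(-1)^n\prod_\theta s_{\lambda_\theta}\Big[\frac1{1-q}\Big].
\end{equation}
A matrix is conjugate to its transpose. So $u\mapsto u^{-\top}$ acts on characters by complex conjugation, and exchanges $\chi_\lambda^\theta$ with $\chi_\lambda^{\theta^{-1}}$.

\subsection{A deformation of the wreath product}\label{ss-Hecke}\hfill

Let $\mathfrak W_n=\{\pm1\}^n\rtimes\mathfrak S_n$. For $u\in\mathfrak W_n$, let $p_u\in\Sym\otimes\Sym$ be the product over the cycles of $u$ of $p_r\otimes1\pm1\otimes p_r$, where $r$ is the length of the cycle and $\pm$ is the product of the signs along it. The irreducible characters $\varphi^{\lambda,\mu}$ of $\mathfrak W_n$, $|\lambda|+|\mu|=n$, satisfy \cite[Chapter I, Appendix B]{Mac}
\begin{equation}\label{eq-wreath}
\varphi^{\lambda,\mu}(u)=\langle s_\lambda\otimes s_\mu,p_u\rangle,\qquad s_\lambda\otimes s_\mu=\frac1{|\mathfrak W_n|}\sum_u\varphi^{\lambda,\mu}(u)p_u.
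\end{equation}

For real $v>0$, the Yokonuma--Hecke algebra $\mathcal Y_n(v)$ is generated by commuting involutions $\xi_1,\dots,\xi_n$ and by $T_1,\dots,T_{n-1}$, subject to the braid relations and to
$$
T_i\xi_j=\xi_{w_i(j)}T_i,\qquad T_i^2=1+(v-v^{-1})\tfrac{1+\xi_i\xi_{i+1}}2\,T_i,
$$
where $w_i=(i,i+1)$. Thus $\mathcal Y_n(1)=\CC\mathfrak W_n$. We need the analogue of Young's seminormal form, which is the case $d=2$ of \cite[\S\S2, 5, 6]{CP}. The algebra $\mathcal Y_n(v)$ is semi-simple, with basis $\xi T_w$ ($\xi\in\{\pm1\}^n$, $w\in\mathfrak S_n$). Its simple modules $M_v^{\lambda,\mu}$ have bases indexed by standard bitableaux, in which the matrices of the generators are continuous in $v$. The module $M_1^{\lambda,\mu}$ affords $\varphi^{\lambda,\mu}$. The element $T_{i-1}\cdots T_1T_1\cdots T_{i-1}$ multiplies a bitableau by $v^{2a}$, where $a$ is the content of the box containing $i$.

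The product of the latter elements is $T_{w_0}^2$, where $w_0$ is the longest permutation. Hence
\begin{equation}\label{eq-iota}
\iota_v:=v^{-\kappa(\lambda)-\kappa(\mu)}T_{w_0}
\end{equation}
is an involution of $M_v^{\lambda,\mu}$, and $\iota_1=w_0$. Conjugation by $T_{w_0}$ is the automorphism $T_i\mapsto T_{n-i}$, $\xi_i\mapsto\xi_{n+1-i}$, which we call the \emph{flip}.

\begin{Lem}\label{Lem-rigid}
Let $\mathcal Y'(v)=\bigotimes_i\mathcal Y_{n_i}(v)\subset\mathcal Y_n(v)$, where $\sum_in_i=n$. Let $M'_v=\bigotimes_iM_v^{\lambda^i,\mu^i}$ and $M_v=M_v^{\lambda,\mu}$. Then the dimension of $\Hom_{\mathcal Y'(v)}(M'_v,M_v)$ is independent of $v$. So is the trace on this space of any continuous family of involutions of $\Hom_\CC(M'_v,M_v)$ that preserve it.
\end{Lem}

\begin{proof}
The dimension is upper semi-continuous, because the space is cut out by linear equations with continuous coefficients. By semi-simplicity, the sum of $\dim M'_v\cdot\dim\Hom_{\mathcal Y'(v)}(M'_v,M_v)$ over all choices of $M'$ is the constant $\dim M_v$. So each term is constant. Likewise the dimensions of the two eigenspaces of the involution are upper semi-continuous with constant sum, hence constant.
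\end{proof}

\subsection{Frobenius formula}\hfill

Let $G$ be a subgroup of index $2$ in a finite group $\bar G$. For $G$-invariant functions on $\bar G\setminus G$, put $\langle f,f'\rangle=|G|^{-1}\sum_xf(x)\overline{f'(x)}$. By Clifford theory, a $\bar G$-stable irreducible character $\chi$ of $G$ has two extensions, whose restrictions to $\bar G\setminus G$ are opposite. Choose one and call it $\tilde\chi$. The $\tilde\chi$ form an orthonormal basis of the invariant functions on $\bar G\setminus G$, and the irreducible characters of $\bar G$ that are not extensions vanish there.

\begin{Lem}\label{Lem-Frob}
Let $C_1,\dots,C_{2k}\subset\bar G\setminus G$ be $G$-stable subsets, with characteristic functions $1_{C_j}$. The number of solutions of $\prod_{i=1}^g[A_i,B_i]\prod_jX_j=1$ with $A_i,B_i\in G$ and $X_j\in C_j$ is
$$
|G|\sum_{\chi\ \mathrm{stable}}\Big(\frac{|G|}{\chi(1)}\Big)^{2g+2k-2}\prod_{j=1}^{2k}\langle\tilde\chi,1_{C_j}\rangle.
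$$
\end{Lem}

\begin{proof}
We want the coefficient of $1$ in $Z=(\sum_{A,B\in G}[A,B])^g\prod_j\sum_{x\in C_j}x$. This is $|\bar G|^{-1}\sum_\pi\pi(1)\pi(Z)$, summed over the irreducible characters of $\bar G$. All the factors of $Z$ are central, so only extensions contribute. In an extension of $\chi$, the sum of commutators acts by $(|G|/\chi(1))^2$, and $\sum_{x\in C_j}x$ acts by $|G|\langle\tilde\chi,1_{C_j}\rangle/\chi(1)$. The two extensions contribute equally, since $2k$ is even.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Group $\GL_n(q)\langle\tau\rangle$}\label{S-group}

\subsection{Bilinear forms}\label{ss-forms}\hfill

We first work over any field of characteristic different from $2$. It is convenient to replace $\sigma$ by $\tau:u\mapsto u^{-\top}$. We identify $\tau Q\in\GL_n\rtimes\langle\tau\rangle$ with the non-degenerate bilinear form $Q(x,y)=x^\top Qy$. Conjugacy under $\GL_n$ is then isometry of forms. The operator $\sA=(\tau Q)^2=Q^{-\top}Q$ satisfies $Q(x,y)=Q(\sA y,x)$. It is therefore an isometry, and a subspace is $\sA$-stable exactly when its left and right orthogonals agree. We call a subspace $L$ \emph{admissible} if it is $\sA$-stable and $L\subset L^\perp$. In that case $Q$ induces a non-degenerate form $Q_L$ on $L^\perp/L$.

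Fix $e$, and scalars $b_1,\dots,b_l$ satisfying \eqref{eq-distinct}. For $\mm\in\mathbb Z_{\ge0}^{l+1}$, let $C_\mm$ be the set of forms of rank $2|\mm|+e$ for which $\varepsilon\sA$ is diagonalisable, with eigenspaces $V_1$ of dimension $2m_0+e$ and $V_{b_i}$, $V_{b_i^{-1}}$ of dimension $m_i$. Such a form is the orthogonal sum of its restrictions to $V_1$ and to the spaces $V_{b_i}\oplus V_{b_i^{-1}}$. The first is $\varepsilon$-symmetric. Each of the others amounts to a perfect pairing between the two summands, which are isotropic. Thus the isometry class of $Q\in C_\mm$ is determined by that of $Q|_{V_1}$, and
\begin{equation}\label{eq-Aut}
\Aut Q\cong\Aut(Q|_{V_1})\times\prod_{i\ge1}\GL_{m_i},
\end{equation}
where the first factor is $\Sp_{2m_0}$ or $\Ort_{2m_0+1}$. This group has rank $|\mm|$, and its number of positive roots is
$$
\rho(\mm):=m_0^2+\sum_{i\ge1}\binom{m_i}2.
$$
An admissible subspace $L$ is the sum of an isotropic subspace of $V_1$ and of mutually orthogonal subspaces of the $V_{b_i^{\pm1}}$. Their dimensions form a selection $\rr$, and
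\begin{equation}\label{eq-det}
\det(\sA|_L)=\varepsilon^{|\rr|}b^\rr.
\end{equation}

\subsection{Induction}\label{ss-ind}\hfill

From now on, the finite field $\Fq$ is assumed to satisfy $q\equiv1\bmod4$. Let $\psi$ be a class function on $G_m$ and let $f$ be an invariant function on $\tau G_n$. Define an invariant function on $\tau G_{n+2m}$ by
$$
(\psi\circ f)(Q)=\sum_{L\text{ admissible},\ \dim L=m}\psi(\sA|_L)\,f(Q_L).
$$
We have $\psi_1\circ(\psi_2\circ f)=(\psi_1\psi_2)\circ f$, both sides being the same sum over pairs $L_1\subset L_2$ of admissible subspaces.

Let $1_\mm$ be the characteristic function of $C_\mm$. We write $1_{(m_0)}$ if $m_i=0$ for all $i\ge1$; this is the characteristic function of the $\varepsilon$-symmetric forms of rank $2m_0+e$. Let $\delta_{i,m}$ be the characteristic function of the scalar matrix $\varepsilon b_i$ in $G_m$. Then
\begin{equation}\label{eq-class}
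1_\mm=\delta_{1,m_1}\circ\cdots\circ\delta_{l,m_l}\circ1_{(m_0)}.
\end{equation}
Indeed, suppose that $\varepsilon\sA$ acts on an admissible $L$ by $b_i$ and has no eigenvalue $b_i^{\pm1}$ on $L^\perp/L$. It acts by $b_i^{-1}$ on the quotient by $L^\perp$. So $L=V_{b_i}$, and $\sA$ is diagonalisable if it is so on $L^\perp/L$. Conversely $V_{b_i}$ is admissible for every form in $C_\mm$.

We now interpret $\psi\circ f$ as an induced character. Regard $w_0$ as a permutation matrix and put $\sigma_0=\tau w_0$. This involution normalises the group $P$ of block upper triangular matrices with blocks of sizes $(m,n,m)$. The coset $\sigma_0P$ consists of the forms for which the span $L$ of the first $m$ basis vectors is admissible. If $u\in P$ has diagonal blocks $(u_1,u_0,u_2)$, then the form $\sigma_0u$ has $\sA|_L=\sigma_0(u_2)u_1$ and $Q_L=\sigma_0u_0$.

Suppose that $\psi$ and $f$ are afforded by representations $W$ of $G_m$ and $V$ of $G_n\langle\tau\rangle$. Let $P\langle\sigma_0\rangle$ act on $W\otimes V\otimes W$ by
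\begin{equation}\label{eq-WVW}
u\mapsto u_1\otimes u_0\otimes\sigma_0(u_2),\qquad\sigma_0:x\otimes y\otimes x'\mapsto x'\otimes\sigma_0y\otimes x.
\end{equation}
The trace of $\sigma_0u$ is $\psi(\sigma_0(u_2)u_1)f(\sigma_0u_0)$. Hence the representation of $G_{n+2m}\langle\tau\rangle$ induced from \eqref{eq-WVW} has character $\psi\circ f$ on the outer coset. Its character on $G_{n+2m}$ is $\psi\chi\bar\psi$, where $\chi$ is the character of $G_n$ on $V$. If $f'$ is afforded by a representation $V'$ of $G_{n+2m}\langle\tau\rangle$, Frobenius reciprocity gives
\begin{equation}\label{eq-recip}
\langle f',\psi\circ f\rangle=\tr\big(\sigma_0\mid\Hom_P(W\otimes V\otimes W,V')\big).
\end{equation}
In particular, $\langle\tilde\chi',\psi\circ\tilde\chi\rangle=0$ unless $\chi'$ is a constituent of $\psi\chi\bar\psi$.

\subsection{Quadratic-unipotent characters}\label{ss-qu}\hfill

Let $\mathbf 1$ and $\eta$ be the trivial and the quadratic character of $\Fq^\ast$. Note that $\eta(-1)=1$. The characters $\chi_{\lambda,\mu}=\chi_\lambda^{\mathbf 1}\chi_\mu^\eta$ are called \emph{quadratic-unipotent}. Let $H\subset G_n$ be the group of upper triangular matrices whose diagonal entries are squares, and let $\se=|H|^{-1}\sum_{u\in H}u$. The representations $V_{\lambda,\mu}$ affording the $\chi_{\lambda,\mu}$ are precisely the irreducible representations with a non-zero $H$-fixed vector.

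As in \cite{Yo}, the Bruhat decomposition gives an isomorphism $\mathcal Y_n(\sqrt q)\cong\se\CC[G_n]\se$. It sends $T_w$ to $q^{\ell(w)/2}\se w\se$, and $\xi_i$ to $\se\diag(1,\dots,a,\dots,1)$ with a non-square $a$ in position $i$. The quadratic relation comes from the following identity in $G_2$:
$$
q\,\se w_1\se w_1\se=\sum_{a\in\Fq}\se\begin{pmatrix}1&0\\a&1\end{pmatrix}\se=\se+\sum_{a\ne0}\se\begin{pmatrix}0&-a^{-1}\\a&0\end{pmatrix}\se.
$$
Let $P$ be a group of block upper triangular matrices, with unipotent radical $U_P$, and let $\mathcal Y'$ be the corresponding subalgebra as in Lemma \ref{Lem-rigid}. If $W$ is an irreducible representation of $P/U_P$ with $W^H\ne0$, then
\begin{equation}\label{eq-Hom}
\Hom_P(W,V)=\Hom_{P/U_P}(W,V^{U_P})=\Hom_{\mathcal Y'(\sqrt q)}(W^H,V^H)
\end{equation}
for every representation $V$ of $G_n$.

For partitions $\nu$, $\pi$ of total size $n$, let $P_{\nu,\pi}$ be the group with blocks of sizes $\nu_1,\nu_2,\dots,\pi_1,\pi_2,\dots$. Let $\phi_{\nu,\pi}$ be its linear character that is trivial on the blocks of $\nu$ and is $\eta\circ\det$ on the blocks of $\pi$. By \S\ref{ss-Green},
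\begin{equation}\label{eq-Kostka}
\dim\Hom_{P_{\nu,\pi}}(\phi_{\nu,\pi},V_{\lambda,\mu})=\langle s_\lambda\otimes s_\mu,h_\nu\otimes h_\pi\rangle.
\end{equation}
These numbers determine $(\lambda,\mu)$. By \eqref{eq-Hom}, Lemma \ref{Lem-rigid} and Young's rule for $\mathfrak W_n$, the representation corresponding to $M^{\lambda,\mu}_{\sqrt q}$ has the same multiplicities. Therefore $V_{\lambda,\mu}^H=M_{\sqrt q}^{\lambda,\mu}$.

The element $\sigma_0$ normalises $H$ and induces the flip on $\mathcal Y_n(\sqrt q)$. By Schur's lemma, it acts on $V_{\lambda,\mu}^H$ by $\pm\iota_{\sqrt q}$ in the two extensions of $V_{\lambda,\mu}$. \emph{We choose for $\tilde\chi_{\lambda,\mu}$ the extension with the sign $+$.} Since $\se\tau\se=\sigma_0\,\se w_0\se$, it follows from \eqref{eq-iota} that
\begin{equation}\label{eq-scalar}
\se\tau\se\ \text{ acts on }V_{\lambda,\mu}^H\text{ by the scalar }\ (\sqrt q)^{\kappa(\lambda)+\kappa(\mu)-\binom n2}.
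\end{equation}

For a class function $\psi$ on $G_n$ and an invariant function $f$ on $\tau G_n$, put
$$
\ch\psi=\sum_{\lambda,\mu}\langle\psi,\chi_{\lambda,\mu}\rangle\,s_\lambda\otimes s_\mu,\qquad\ch f=\sum_{\lambda,\mu}\langle f,\tilde\chi_{\lambda,\mu}\rangle\,s_\lambda\otimes s_\mu.
$$

\begin{Prop}\label{Prop-branch}
We have $\ch(\psi\circ f)=\sD(\ch\psi)\,\ch f$.
\end{Prop}

\begin{proof}
By linearity we may take $\psi$ irreducible and $f=\tilde\chi$. Unless $\psi$ and $\chi$ are both quadratic-unipotent, $\psi\chi\bar\psi$ has no quadratic-unipotent constituent and both sides vanish. So let $\psi$ and $\chi$ correspond to simple modules $M'_v$ of $\mathcal Y_m(v)$ and $M''_v$ of $\mathcal Y_n(v)$, which afford $\varphi'$ and $\varphi''$ at $v=1$. By \eqref{eq-recip} and \eqref{eq-Hom}, $\langle\tilde\chi_{\lambda,\mu},\psi\circ f\rangle$ is the value at $v=\sqrt q$ of the trace of the involution $F\mapsto\iota_vF\jmath_v$ on
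$$
\Hom_{\mathcal Y_m(v)\otimes\mathcal Y_n(v)\otimes\mathcal Y_m(v)}\big(M'_v\otimes M''_v\otimes M'_v,\ M_v^{\lambda,\mu}\big).
$$
Here $\jmath_v(x\otimes y\otimes x')=x'\otimes\iota_vy\otimes x$, and the action on the third factor is twisted by the flip, which does not change its isomorphism class. For every $v>0$, both $\iota_v$ and $\jmath_v$ induce the flip of $\mathcal Y_{n+2m}(v)$ on the subalgebra, so the involution is defined for every $v$. By Lemma \ref{Lem-rigid} we may compute its trace at $v=1$.

There the trace is the average, over $u=(u_1,u_0,u_2)\in\mathfrak W_m\times\mathfrak W_n\times\mathfrak W_m$, of
$$
\varphi^{\lambda,\mu}(w_0u)\,\varphi'(u')\,\varphi''(u''),\qquad\text{where }u'=w_0u_2w_0u_1,\quad u''=w_0u_0.
$$
The signed permutation $w_0u$ acts on the middle block by $u''$. It exchanges the two outer blocks, and its square acts on the first block by $u'$. So its cycles are those of $u''$, together with those of $u'$ with their lengths doubled and their signs unchanged. In other words, $p_{w_0u}=\sD(p_{u'})p_{u''}$. The pair $(u',u'')$ is uniformly distributed over $\mathfrak W_m\times\mathfrak W_n$. By \eqref{eq-wreath}, the average is therefore the integer $\langle s_\lambda\otimes s_\mu,\sD(\ch\psi)\ch f\rangle$.
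\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\GL_n\langle\sigma\rangle$-Character Varieties}\label{S-var}

\subsection{Closed orbits}\hfill

The element $\mathscr J\tau$ induces $\sigma$ on $\GL_n$, and its square is $\varepsilon$. So the equivariant bijection $u\sigma\mapsto u\mathscr J\tau$ multiplies squares by $\varepsilon$, and products of $2k$ elements by $\varepsilon^k$. Over $\CC$, the set $C_\mm$ is a single isometry class, stable under scalars. Hence this bijection maps $C_j$ onto the set $C_{\mm_j}$ defined by the $b_{j,i}$. After multiplying $X_1$ by $\varepsilon^k$, we may and do assume that $\Rep_{\mathcal C}$ is defined by the equation of \S\ref{ss-var} with $X_j=\tau Q_j\in C_{\mm_j}$. By \eqref{eq-Aut} we have $\dim C_j=n^2-2\rho(\mm_j)-N$, so that
\begin{equation}\label{eq-d}
\frac d2=(g+k-1)n^2-kN-\sum_j\rho(\mm_j).
\end{equation}

The two statements below are known \cite{ShuV,Shu}. We include short proofs.

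\begin{Lem}\label{Lem-stable}
If $\mathcal C$ is generic, then every point of $\Rep_{\mathcal C}$ has a closed orbit and a finite stabiliser.
\end{Lem}

\begin{proof}
Otherwise, by the Hilbert--Mumford criterion \cite[Chapter 2]{MFK}, some point has a limit under a non-trivial cocharacter. The limit $(A_i,B_i)_i(\tau Q_j)_j$ is fixed by this cocharacter. Let $L\ne0$ be a weight space of non-zero weight, and let $L'$ be the space of opposite weight. Both are stable under the $A_i$ and $B_i$, and both are admissible for every $Q_j$. Fix bases, and let $x_j$ and $x'_j$ be the determinants of the isomorphisms $Q_j:L\to L'^\ast$ and $Q_j:L'\to L^\ast$. For $Q_j^\top$ these two determinants are exchanged. Since $\tau Q_1\tau Q_2=Q_1^{-\top}Q_2$, the determinants of the defining equation on $L$ and on $L'$ give
$$
\prod_{j\text{ even}}x_j=\prod_{j\text{ odd}}x'_j,\qquad\prod_{j\text{ even}}x'_j=\prod_{j\text{ odd}}x_j.
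$$
Hence $\prod_j\det(Q_j^{-\top}Q_j|_L)=\prod_jx_j/x'_j=1$. By \eqref{eq-det}, this contradicts genericity.
\end{proof}

\subsection{The $R$-model}

\begin{Prop}\label{Prop-model}
Let $\mathcal C$ be generic. There are models of $\Rep_{\mathcal C}$ and $\Ch_{\mathcal C}$ over a finitely generated ring $R\subset\CC$ such that, for every homomorphism $R\to\Fq$:
\begin{itemize}
\item[(i)] $q\equiv1\bmod4$, and the images of the $b_{j,i}$ are squares in $\Fq^\ast$ that satisfy \eqref{eq-distinct} and the genericity condition;
\item[(ii)] $\Rep_{\mathcal C}(\Fq)$ is the set of solutions of the defining equation with $A_i,B_i\in G_n$ and $X_j\in C_{\mm_j}\subset\tau G_n$;
\item[(iii)] $|\Ch_{\mathcal C}(\Fq)|=|\Rep_{\mathcal C}(\Fq)|/|G_n|$.
\end{itemize}
\end{Prop}

\begin{proof}
For (i), adjoin $1/2$, $\sqrt{-1}$ and the $b_{j,i}^{\pm1/2}$, and invert finitely many non-zero numbers. For (ii), define $C_{\mm_j}$ by prescribing the characteristic polynomial of $\sA$ and a square-free polynomial that annihilates it.

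By Lemma \ref{Lem-stable}, the invariant morphism $\Rep_{\mathcal C}\to\Ch_{\mathcal C}$ is surjective, and $\GL_n\times\Rep_{\mathcal C}\to\Rep_{\mathcal C}\times_{\Ch_{\mathcal C}}\Rep_{\mathcal C}$ is surjective and quasi-finite. After enlarging $R$, the same is true over $R$ \cite[8.8.2, 8.10.5]{EGA}. The fibre over an $\Fq$-point of $\Ch_{\mathcal C}$ is then a single geometric orbit. By Lang's theorem it contains a rational point $x$. Let $S$ be the stabiliser of $x$, which is finite, and let $F$ be the Frobenius map. The point $ux$ is rational if and only if $u^{-1}F(u)\in S$. By Lang's theorem again, there are $|S||G_n|$ such $u$. So the fibre has $|G_n|$ rational points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of Character Values}\label{S-values}

We fix $e$, and squares $b_1,\dots,b_l\in\Fq^\ast$ satisfying \eqref{eq-distinct}. In this section $v=\sqrt q$.

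\subsection{Symmetric and alternating forms}

\begin{Lem}\label{Lem-base}
Put $\mathbf u=\big(\frac1{1-q^2},\frac q{1-q^2}\big)$. Then $(-1)^Nq^{N^2}\ch1_{(N)}$ is the component of degree $n=2N+e$ of $K_e(\mathbf u)\otimes K_0(\mathbf u)$.
\end{Lem}

\begin{proof}
\emph{Step 1: averaging.} Write $P=P_{\nu,\pi}$ and $\phi=\phi_{\nu,\pi}$, and consider the idempotent $\se_\phi=|P|^{-1}\sum_{u\in P}\phi(u)u$. We evaluate both sides of $1_{(N)}=\sum_\chi\langle1_{(N)},\tilde\chi\rangle\tilde\chi$, extended linearly, at $\tau\se_\phi$.

Since $\se_\phi=\se\se_\phi\se$, we have $\tilde\chi(\tau\se_\phi)=\tilde\chi(\se\tau\se\cdot\se_\phi)$, which vanishes unless $\chi$ is quadratic-unipotent. Let $\nabla$ be the operator that multiplies $s_\lambda\otimes s_\mu$ by $v^{\kappa(\lambda)+\kappa(\mu)}$. By \eqref{eq-scalar} and \eqref{eq-Kostka}, the right hand side gives $v^{-\binom n2}\langle\nabla\ch1_{(N)},h_\nu\otimes h_\pi\rangle$.

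The left hand side gives $|P|^{-1}\sum\phi(Q)$, summed over the $\varepsilon$-symmetric matrices $Q\in P$. These are block diagonal. Since the $p$-part of $|P|$ is $q^{\binom n2}$, we obtain $q^{-\binom n2}\prod_ic_{\nu_i}(\mathbf 1)\prod_ic_{\pi_i}(\eta)$, where
$$
c_r(\theta)=\frac1{|G_r|_{p'}}\sum_{Q\in G_r,\ Q^\top=\varepsilon Q}\theta(\det Q)=q^{\binom r2}\sum_{[Q]}\frac{\theta(\det Q)}{|\Aut Q|}\qquad(\theta=\mathbf 1,\eta),
$$
the last sum being over isometry classes. The $h_\nu$ are dual to the monomial symmetric functions. Therefore
\begin{equation}\label{eq-Gamma}
v^{\binom n2}\nabla\ch1_{(N)}\ \text{ is the component of degree $n$ of }\ \Gamma_{\mathbf 1}\otimes\Gamma_\eta,\qquad\Gamma_\theta:=\prod_i\sum_{r\ge0}c_r(\theta)X_i^r.
\end{equation}

\emph{Step 2: orders of classical groups.} Put $Z=1/(q^2-1)$, so that $q^2Z=Z+1$. By \eqref{eq-hook},
$$
h_m[Z]=\frac{q^{m(m-1)}}{\prod_{i=1}^m(q^{2i}-1)}=\frac{q^{\binom{2m}2}}{|\Sp_{2m}(q)|}.
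$$
Suppose that $e=0$. There is one class of alternating forms in each even rank, and its determinant is a square. So $c_{2m}(\theta)=h_m[Z]$ and $c_{2m+1}(\theta)=0$. Lemma \ref{Lem-quot} gives
$$
\Gamma_{\mathbf 1}=\Gamma_\eta=\sD(\Exp[ZX])=K_0(Z,Z).
$$
Suppose that $e=1$. There are two classes of symmetric forms in each positive rank, with $\eta(\det Q)=\pm1$. In rank $2m+1$, both have $|\Aut Q|=2|\Sp_{2m}(q)|$. In rank $2m$, as $\eta(-1)=1$, their groups are $\Ort^\pm_{2m}(q)$, and $|\Ort_{2m}^\pm(q)|^{-1}=(q^{2m}\pm q^m)/(2|\Sp_{2m}(q)|)$. Thus
$$
c_{2m}(\mathbf 1)=c_{2m+1}(\mathbf 1)=h_m[q^2Z],\qquad c_{2m}(\eta)=h_m[qZ],\qquad c_{2m+1}(\eta)=0.
$$
It follows that $\Gamma_\eta=K_0(qZ,qZ)$, which has only even degrees, and that
$$
\Gamma_{\mathbf 1}=\sD(\Exp[(Z+1)X])\prod_i(1+X_i)=\sD(\Exp[ZX])\sum_{r\ge0}h_r.
$$
Only the odd part of $\Gamma_{\mathbf 1}$ matters in \eqref{eq-Gamma}. By Lemma \ref{Lem-quot} it is $K_1(Z+1,Z)=K_1(q^2Z,Z)$.

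\emph{Step 3: removing $\nabla$.} By Lemma \ref{Lem-quot} (iii) and \eqref{eq-hook}, we have
$$
v^{-\kappa(\{\ba\}_c)}s_\ba[q^aZ,q^{a'}Z]=(-1)^{|\ba|}s_\ba\Big[\frac{v^{2a-2c-1}}{1-q^2},\frac{v^{2a'+2c+1}}{1-q^2}\Big].
$$
The cases that occur are $(c,a,a')=(0,0,0)$ when $\varepsilon=-1$, and $(0,1,1)$ and $(1,2,0)$ when $\varepsilon=1$. In all three the right hand side is $(-v^\varepsilon)^{|\ba|}s_\ba[\mathbf u]$. So $v^{\binom n2}\ch1_{(N)}$ is $(-v^\varepsilon)^N$ times the component of degree $n$ of $K_e(\mathbf u)\otimes K_0(\mathbf u)$. It remains to note that $\binom n2=2N^2+\varepsilon N$.
\end{proof}

\subsection{Semi-simple classes}\hfill

Take variables $t_0,\dots,t_l$. For an invariant function $f$ on forms of rank $2N+e$, define
$$
\int f:=(-1)^N\sum_{|\mm|=N}q^{\rho(\mm)}\langle f,1_\mm\rangle\,t^\mm=(-1)^N\sum_{|\mm|=N}\ \sum_{[Q]\subset C_\mm}\frac{f(Q)}{|\Aut Q|_{p'}}\,t^\mm.
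$$
The two expressions agree because the $p$-part of $|\Aut Q|$ is $q^{\rho(\mm)}$. Put
\begin{align*}
\Y&=\Big(\frac{t_0}{1-q^2}+\frac{t_1+\dots+t_l}{1-q},\ \frac{qt_0}{1-q^2}+\frac{t_1+\dots+t_l}{1-q}\Big),\\
y^\theta&=\frac1{1-q}\Big(t_0+\sum_{i\ge1}\big(\theta(b_i)+\theta(b_i)^{-1}\big)t_i\Big).
\end{align*}

\begin{Lem}\label{Lem-qu}
If $(\lambda,\mu)=(\{\ba\}_e,\{\bb\}_0)$, then $\int\tilde\chi_{\lambda,\mu}=\sgn_e(\ba)\sgn_0(\bb)\,s_\ba[\Y]s_\bb[\Y]$. For all other $(\lambda,\mu)$ of size congruent to $e$ modulo $2$, we have $\int\tilde\chi_{\lambda,\mu}=0$.
\end{Lem}

\begin{proof}
The scalar $\varepsilon b_i$ is a square, so it acts trivially on every $V_{\lambda,\mu}$. By \eqref{eq-degree},
$$
\sum_{m\ge0}(-t_i)^mq^{\binom m2}\ch\delta_{i,m}=\Exp\Big[\frac{t_iX}{1-q}\Big]\otimes\Exp\Big[\frac{t_iX}{1-q}\Big].
$$
Apply Proposition \ref{Prop-branch} to \eqref{eq-class}, and use Lemma \ref{Lem-base} and Lemma \ref{Lem-quot} (ii). This gives
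$$
\sum_\mm(-1)^{|\mm|}q^{\rho(\mm)}t^\mm\ch1_\mm=K_e(\Y)\otimes K_0(\Y).
$$
Now take the coefficient of $s_\lambda\otimes s_\mu$, noting that it is real.
\end{proof}

\begin{Lem}\label{Lem-int}
For any character $\theta$ of $\Fq^\ast$, we have $\int\chi_\nu^\theta\circ f=\theta(\varepsilon)^{|\nu|}s_\nu[y^\theta]\int f$.
\end{Lem}

\begin{proof}
Since the $h_r$ generate $\Sym$ and induction is associative, it suffices to treat $\chi_{(r)}^\theta=\theta\circ\det$. Let $Q\in C_\mm$, and let $\rr$ be a selection of size $r$. Put $m'_0=m_0-r_0$ and $m'_i=m_i-r_i^+-r_i^-$. The Witt index of $Q|_{V_1}$ is $m_0$. By Witt's theorem, the admissible subspaces $L$ with dimensions $\rr$ form exactly one orbit of $\Aut Q$, and $[Q]\mapsto[Q_L]$ is a bijection between the isometry classes in $C_\mm$ and in $C_{\mm'}$. The stabiliser of $L$ is a parabolic subgroup, so its index is prime to $p$. Its Levi quotient is $\Aut Q_L\times G_\rr$, where $G_\rr=G_{r_0}\times\prod_i(G_{r_i^+}\times G_{r_i^-})$. The orbit therefore has $|\Aut Q|_{p'}/(|\Aut Q_L|_{p'}|G_\rr|_{p'})$ elements. Using \eqref{eq-det}, we get
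$$
\int\chi_{(r)}^\theta\circ f=\theta(\varepsilon)^r\Big(\sum_{|\rr|=r}\frac{(-1)^r\theta(b^\rr)}{|G_\rr|_{p'}}\,t_0^{r_0}\prod_{i\ge1}t_i^{r_i^++r_i^-}\Big)\int f,
$$
where $\rr$ now runs over all tuples of non-negative integers with sum $r$. As $(-1)^m/|G_m|_{p'}=h_m[1/(1-q)]$, the sum in parentheses is $h_r[y^\theta]$.
\end{proof}

Let $I$ contain one character from each pair $\{\theta,\theta^{-1}\}$ with $\theta\ne\mathbf 1,\eta$. By \S\ref{ss-Green}, the $\tau$-stable principal series characters are, without repetition,
\begin{equation}\label{eq-stable}
\chi=\psi\,\chi_{\lambda,\mu}\,\bar\psi,\qquad\psi=\prod_{\theta\in I}\chi_{\nu_\theta}^\theta.
\end{equation}
By \S\ref{ss-ind} we may take $\tilde\chi=\psi\circ\tilde\chi_{\lambda,\mu}$. The last two lemmas then prove the following.

\begin{Thm}\label{Thm-char}
Let $\chi$ be the character \eqref{eq-stable} of $G_{2N+e}$, and let $|\mm|=N$. Then $\langle\tilde\chi,1_\mm\rangle=0$ unless $(\lambda,\mu)=(\{\ba\}_e,\{\bb\}_0)$ for some $\ba$ and $\bb$. In that case,
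$$
\langle\tilde\chi,1_\mm\rangle=\pm q^{-\rho(\mm)}\,[t^\mm]\ s_\ba[\Y]\,s_\bb[\Y]\prod_{\theta\in I}s_{\nu_\theta}[y^\theta],
$$
where $[t^\mm]$ extracts a coefficient and the sign depends only on $\tilde\chi$.
\end{Thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of E-Polynomials}\label{S-count}

Let $\mathcal C$ be generic, and fix $R\to\Fq$ as in Proposition \ref{Prop-model}. We write $C_j$ for the subset $C_{\mm_j}$ of $\tau G_n$. Each $j$ has its own variables $t_{j,i}$, and its own $\Y_j$ and $y_j^\theta$.

\subsection{A constraint on characters}

\begin{Lem}\label{Lem-ps}
If $\langle\tilde\chi,1_{C_j}\rangle\ne0$ for every $j$, then $\chi$ lies in the principal series.
\end{Lem}

\begin{proof}
Let $a(\chi)$ be the number of cuspidal factors of $\chi$ that are not characters of $G_1$, counted with multiplicity. Fix $j$, and expand every factor of \eqref{eq-class} in irreducible characters. By \eqref{eq-recip}, $\chi$ is a constituent of $\chi_0\prod_{i\ge1}\psi_i\bar\psi_i$ for some irreducible characters $\chi_0$ of $G_{2m_{j,0}+e}$ and $\psi_i$ of $G_{m_{j,i}}$. Hence $a(\chi)=a(\chi_0)+2\sum_ia(\psi_i)$.

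A class with $m_0\ge1$ has a selection of size $1$ and weight $1$. By genericity, $m_{j,0}=0$ for some $j$, and so $a(\chi)$ is even. A class with $m_i\ge2$ for some $i\ge0$ has a selection of size $2$ and weight $1$. By genericity, there is a $j$ with $m_{j,i}\le1$ for all $i\ge0$. For this $j$ we have $a(\psi_i)=0$ and $2m_{j,0}+e\le3$, and so $a(\chi)\le1$. Thus $a(\chi)=0$.
\end{proof}

\subsection{The number of points}\hfill

Put $\gamma=g+k-1$ and $\sN_\lambda=q^{-|\lambda|}s_\lambda[1/(1-q)]^{-2}$. Define
$$
\omega_c=\sum_\ba q^{k|\ba|}\sN_{\{\ba\}_c}^{\gamma}\prod_{j=1}^{2k}s_\ba[\Y_j],\qquad\omega_\ast^\theta=\sum_\nu q^{k|\nu|}\sN_\nu^{2\gamma}\prod_{j=1}^{2k}s_\nu[y_j^\theta],\qquad\omega_\ast=\omega_\ast^{\mathbf 1}.
$$
Only the coefficient of $t^{\mathbf B}=\prod_jt_j^{\mm_j}$ will matter, so we compute modulo the monomials that do not divide $t^{\mathbf B}$.

\begin{Lem}\label{Lem-log}
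Modulo these monomials, $\prod_{\theta\in I}\omega_\ast^\theta=1/\omega_\ast$.
\end{Lem}

\begin{proof}
All the $\omega_\ast^\theta$ are obtained from one series $\omega$ in variables $t_{j,0}$, $t_{j,i}^+$, $t_{j,i}^-$, by setting $t_{j,i}^\pm=\theta(b_{j,i})^{\pm1}t_{j,i}$. The constant term of $\omega$ is $1$, and each of its monomials has the same degree in each of the $2k$ groups of variables. The latter property passes to $\log\omega$. A monomial of $\log\omega$ that survives in the quotient is therefore given by selections from $C_1,\dots,C_{2k}$ of the same positive size. Its dependence on $\theta$ is a factor $\theta(b)$, where $b\ne1$ is the product of the weights. By orthogonality, $\sum_\theta\log\omega_\ast^\theta=0$, the sum being over all characters of $\Fq^\ast$.

Now $\omega_\ast^{\theta^{-1}}=\omega_\ast^\theta$, and $\omega_\ast^\eta=\omega_\ast$ because the $b_{j,i}$ are squares. So $2\log\omega_\ast+2\sum_{\theta\in I}\log\omega_\ast^\theta=0$.
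\end{proof}

\begin{Thm}\label{Thm-count}
We have $\displaystyle|\Ch_{\mathcal C}(\Fq)|=q^{d/2}\,[t^{\mathbf B}]\,\frac{\omega_e\,\omega_0}{\omega_\ast}$.
\end{Thm}

\begin{proof}
By Proposition \ref{Prop-model} and Lemmas \ref{Lem-Frob} and \ref{Lem-ps},
$$
|\Ch_{\mathcal C}(\Fq)|=\sum_\chi\Big(\frac{|G_n|}{\chi(1)}\Big)^{2\gamma}\prod_{j=1}^{2k}\langle\tilde\chi,1_{C_j}\rangle,
$$
where $\chi$ runs over the characters \eqref{eq-stable}. By \eqref{eq-degree}, $(|G_n|/\chi(1))^2=q^{n^2}\sN_\lambda\sN_\mu\prod_{\theta\in I}\sN_{\nu_\theta}^2$. Insert Theorem \ref{Thm-char}. The sign occurs $2k$ times and disappears. The sum now runs over all $\ba$, $\bb$ and $(\nu_\theta)_{\theta\in I}$ with $|\ba|+|\bb|+\sum_\theta|\nu_\theta|=N$, and this constraint is automatically imposed by taking the coefficient of $t^{\mathbf B}$. We find
$$
|\Ch_{\mathcal C}(\Fq)|=q^{\gamma n^2-kN-\sum_j\rho(\mm_j)}\,[t^{\mathbf B}]\ \omega_e\,\omega_0\prod_{\theta\in I}\omega_\ast^\theta.
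$$
We conclude by \eqref{eq-d} and Lemma \ref{Lem-log}.
\end{proof}

\begin{Rem}
Take $n=2$, $g=k=1$, $\mm_1=(0,1)$ and $\mm_2=(1)$. The formula gives $2(1-q^2)^2-2q(1-q)^2=2q^4-2q^3-2q+2$. This agrees with the value found in \cite[\S7.4]{Shu} from the character table of $\GL_2(q)\langle\sigma\rangle$.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Main Theorem}\label{S-proof}

It remains to specialise the series of \S\ref{ss-series}. This step is formal, and our argument is essentially that of \cite[\S8]{Shu}. In this section $q$ is an indeterminate.

\subsection{Macdonald polynomials and wreath Macdonald polynomials}\label{ss-Mac}\hfill

With $a(x)$ and $l(x)$ the arm and leg lengths, put
$$
N_\lambda(u,z,w)=\prod_{x\in\lambda}(z^{a(x)+1}-uw^{l(x)})(z^{a(x)}-u^{-1}w^{l(x)+1}),\qquad N_\lambda(z,w)=N_\lambda(1,z,w).
$$
Let $N^{\mathrm{ev}}_\lambda$ be the same product restricted to the boxes of even hook length. At $(u,z,w)=(1,q,q^{-1})$, the factor attached to $x$ is $q^{-2l(x)-1}(1-q^{h(x)})^2$. By \eqref{eq-hook}, and by the classical degeneration of Macdonald polynomials to Schur functions (\cite[Chapter VI]{Mac}, \cite{Hai}),
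\begin{equation}\label{eq-Mac}
N_\lambda(q,q^{-1})=\sN_\lambda,\qquad H_\lambda(X;q,q^{-1})=\frac{s_\lambda[X/(1-q)]}{s_\lambda[1/(1-q)]}.
\end{equation}

View $\X=(\X^{(0)},\X^{(1)})$ as a column, and put
$$
\mathbf M_z=\begin{pmatrix}1&-z\\-z&1\end{pmatrix},\qquad\mathbf S=\begin{pmatrix}0&-1\\-1&0\end{pmatrix}.
$$
The substitutions defined by these matrices are diagonal in the orthogonal basis of products of the $p_r[\X^{(0)}\pm\X^{(1)}]$. They therefore commute and are self-adjoint. Fix $c$, and order the pairs $\ba$ by the dominance order on the $\{\ba\}_c$. The wreath Macdonald polynomial $\tilde H_\ba(\X;z,w)$ is characterised by
$$
\tilde H_\ba[\mathbf M_z\X]\in\operatorname{span}\{s_\bb\mid\bb\ge\ba\},\quad\tilde H_\ba[\mathbf M_w\X]\in\operatorname{span}\{s_\bb\mid\bb\ge\ba^\ast\},\quad\langle\tilde H_\ba,h_{|\ba|}[\X^{(0)}]\rangle=1.
$$
It exists and its Schur coefficients are Laurent polynomials \cite{Hai,BF}. We need this only in order that the statement of Theorem \ref{Main} make sense. The self-pairings are
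$$
\tilde N_\ba(z,w)=\big\langle\tilde H_\ba[\X],\tilde H_\ba[\mathbf S\mathbf M_z\mathbf M_w\X]\big\rangle,\qquad\tilde N_\ba(u,z,w)=\tilde N_\ba(z,w)\,\frac{N^{\mathrm{ev}}_{\{\ba\}_c}(u,z,w)}{N^{\mathrm{ev}}_{\{\ba\}_c}(1,z,w)}.
$$

\begin{Lem}\label{Lem-wMac}
There is a non-zero $f_\ba\in\mathbb Q(q)$ such that $\tilde H_\ba(\X;q,q^{-1})=f_\ba\,s_\ba[\mathbf M_q^{-1}\X]$ and $\tilde N_\ba(q,q^{-1})=q^{-|\ba|}f_\ba^2$.
\end{Lem}

\begin{proof}
Put $F[\X]=\tilde H_\ba[\mathbf M_q\X;q,q^{-1}]$, which is non-zero by the normalisation. By the first condition, $F$ involves only $s_\bb$ with $\bb\ge\ba$. We have $\mathbf M_{1/q}=q^{-1}\mathbf S\mathbf M_q$ and $s_\bb[\mathbf S\X]=(-1)^{|\bb|}s_{\bb^\ast}(\X)$. So by the second condition, $F$ involves only $s_\bb$ with $\bb^\ast\ge\ba^\ast$, that is, with $\bb\le\ba$. Hence $F=f_\ba s_\ba$. Finally $\mathbf S\mathbf M_q\mathbf M_{1/q}=q^{-1}\mathbf M_q^2$, so that $\tilde N_\ba(q,q^{-1})=q^{-|\ba|}\langle F,F\rangle$.
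\end{proof}

\subsection{Proof of Theorem \ref{Main}}\hfill

Set $(z,w)=(\sqrt q,1/\sqrt q)$. Then $zw=1$, so the deformed and undeformed self-pairings coincide. By \eqref{eq-Mac} and Lemma \ref{Lem-wMac}, in which the factors $f_\ba$ cancel,
$$
\Omega_c=\sum_\ba q^{k|\ba|}\sN_{\{\ba\}_c}^\gamma\prod_{j=1}^{2k}s_\ba[\mathbf M_q^{-1}\X_j],\qquad\Omega_\ast=\sum_\nu q^{k|\nu|}\sN_\nu^{2\gamma}\prod_{j=1}^{2k}s_\nu\Big[\frac{\X^{(0)}_j+\X^{(1)}_j}{1-q}\Big].
$$
Since $\sum_\mm t^\mm h_\mm(\X)=\Exp[(t_0+\dots+t_l)\X^{(0)}+(t_1+\dots+t_l)\X^{(1)}]$, pairing with $h_\mm(\X)$ amounts to substituting
$$
\X=(t_0+t_1+\dots+t_l,\ t_1+\dots+t_l)
$$
and taking the coefficient of $t^\mm$. This substitution sends $\mathbf M_q^{-1}\X$ to $\Y$, and $(\X^{(0)}+\X^{(1)})/(1-q)$ to $y^{\mathbf 1}$. So it sends $\Omega_c$ to $\omega_c$ and $\Omega_\ast$ to $\omega_\ast$.

By Theorem \ref{Thm-count}, the rational function $q^{d/2}\mathbb H_{\mathbf B}(\sqrt q,1/\sqrt q)\in\mathbb Q(q)$ therefore counts the points of $\Ch_{\mathcal C}$ for every homomorphism from $R$ to a finite field. It takes integer values at infinitely many integers, so it is a polynomial. The theorem of Katz (\S\ref{ss-Katz}) identifies it with $E(\Ch_{\mathcal C})$. \qed

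\end{document}
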